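\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem{constr}[prop]{Construction}

\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\acl}{\operatorname{acl}^{eq}}
\newcommand{\PS}{\operatorname{PS}}

\title{Pseudofinite pseudospaces and the ample hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free pseudospace of every dimension is pseudofinite. Hence, for every $N\geq 1$, there is an $\omega$-stable pseudofinite theory that is $N$-ample and not $(N+1)$-ample. More generally, every countable semi-regular right-angled building of finite rank, equipped with its residue relations, is the first-order limit of a sequence of finite chamber-transitive quotients. When the panels are infinite, these quotients form a multidimensional exact class.
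\end{abstract}
\maketitle

\section{Introduction}

In \cite{Pi2}, Pillay observes that counting points makes every strongly minimal pseudofinite structure unimodular, and therefore locally modular by a theorem of Hrushovski \cite{Hr}. Here an infinite structure, or its theory, is \emph{pseudofinite} if every sentence true in it has a finite model. It follows that pseudofinite theories of finite Morley rank are one-based. To ask what remains of this restriction in infinite rank, one uses the following hierarchy, due to Pillay \cite{Pi1} and Evans \cite{Ev}.

\begin{defn}
A stable theory is \emph{$N$-ample} if, possibly after naming parameters, there are tuples $a_0,\ldots,a_N$ such that:
\begin{enumerate}
\item $\acl(a_0\ldots a_{i-1}a_i)\cap\acl(a_0\ldots a_{i-1}a_{i+1})=\acl(a_0\ldots a_{i-1})$ for $0\leq i<N$;
\item $a_{i+1}$ is independent from $a_0\ldots a_{i-1}$ over $a_i$, for $1\leq i<N$;
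\item $a_N$ is not independent from $a_0$.
\end{enumerate}
\end{defn}

The theories that are not $1$-ample are the one-based theories, and those that are not $2$-ample are the CM-trivial theories. Infinite stable fields are $N$-ample for all $N$. They cannot be interpreted in a pseudofinite structure, since pseudofinite fields are unstable \cite{Du}. The standard $\omega$-stable examples without fields are the \emph{free pseudospaces}. These were constructed by Baudisch and Pillay in dimension $2$ \cite{BP}, and in all dimensions by Tent \cite{Te} and by Baudisch, Martin-Pizarro and Ziegler \cite{BMZ1}. The free pseudospace of dimension $N$ is $N$-ample and not $(N+1)$-ample.

In dimension $1$ the structure is a forest of infinite valency, and it is a limit of finite graphs of large degree and girth. Garc\'ia and Robles \cite{GR} show that this forest is even the limit of an exact class, in the sense of \cite{AMSW}. So stable limits of exact classes need not be one-based. To our knowledge, it was not known whether the free pseudospace of any dimension $N\geq 2$ is pseudofinite, or whether every $\omega$-stable pseudofinite theory is CM-trivial. The difficulty already appears for $N=2$. In a finite model, the points and lines of each plane form a graph with long cycles, and a first-order formula can cross this whole graph in one step by passing through the plane. Thus large girth alone does not control the theory.

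Our aim is to settle both questions. We show that all free pseudospaces are pseudofinite, and that every level of the ample hierarchy is realized by an $\omega$-stable limit of an exact class.

\medskip

The plan of the paper is the following. In Section \ref{sec-free} we prove a normal form for certain systems of subgroups, which shows that their coset structure depends only on a list of indices. In Section \ref{sec-finite} we construct finite quotients of free products that approximate such systems, adapting Otto's construction of highly acyclic groups \cite{Ot}. Section \ref{sec-ultra} contains the main result: the right-angled building of a graph product of cyclic groups is the first-order limit of a sequence of its finite quotients (Theorem \ref{main}). The pseudospaces are a special case (Corollary \ref{cor-ps}). In Section \ref{sec-count} we show that, when the panels are infinite, the quotients form an exact class (Theorem \ref{exact}). Section \ref{sec-non} shows that an arbitrary sequence of deep finite quotients would not do.

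First-order games on the coset structures of acyclic groups were studied by Canavoi and Otto \cite{CO}. Acyclicity excludes commuting generators, which the pseudospaces of dimension $N\geq 2$ require. We handle these by removing one generator at a time. Each step produces a free product with a nonstandard number of factors, and a chain condition (Lemma \ref{chain}) keeps its theory under control.

\subsection{Right-angled buildings and free pseudospaces}

Let $\Gamma$ be a finite graph with vertex set $V$. As for Coxeter diagrams, two distinct vertices \emph{commute} if they are not adjacent. For each $v\in V$ let $C_v=\langle t_v\rangle$ be a non-trivial cyclic group, finite or infinite. The \emph{graph product} $G$ is the quotient of the free product of the $C_v$ by the relations $t_vt_w=t_wt_v$, for all commuting $v,w$.

For $I\subseteq V$ put $G_I=\langle t_v:v\in I\rangle$. Killing the other generators defines a retraction $\rho_I:G\to G_I$. In particular, $G_I$ is the graph product over the subgraph induced on $I$. If $Q$ is a quotient of $G$, we write $Q_I$ for the image of $G_I$.

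\begin{defn}
Let $Q$ be a quotient of $G$.
\begin{enumerate}
\item $\Delta(Q)$ is the structure with universe $Q$ in the language $\Lang=\{E_I:I\subseteq V\}$, where $xE_Iy$ means $x^{-1}y\in Q_I$. Its elements are called \emph{chambers}.
\item $\Delta^+(Q)$ is the expansion of $\Delta(Q)$ by the functions $x\mapsto xt_v$, for $v\in V$. We call its language $\Lang^+$.
\item If $\Gamma$ is the path on $0,1,\ldots,N$, then $\PS(Q)$ is the following coloured graph. Its vertices of colour $i$ are the left cosets of $Q_{V\setminus\{i\}}$. Two vertices of consecutive colours are joined when the cosets meet. A \emph{flag} is a path whose colours are $0,1,\ldots,N$, in this order.
\end{enumerate}
\end{defn}

The group $Q$ acts on these structures by left multiplication. The structure $\Delta(G)$ is the right-angled building with diagram $\Gamma$ whose $v$-panels have size $|C_v|$, and the $E_I$-classes are its residues of type $I$. Every countable right-angled building of finite rank that is \emph{semi-regular} (panels of the same type have the same size) arises in this way \cite{HP}.

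\begin{fact}[\cite{Te,BMZ1,BMZ2}]\label{fact-ps}
Suppose that every $C_v$ is infinite. Then $\Th(\Delta(G))$ is $\omega$-stable. If $\Gamma$ is the path on $0,\ldots,N$ with $N\geq 1$, then $\PS(G)$ is a model of the complete theory of the free $N$-dimensional pseudospace, which is $N$-ample and not $(N+1)$-ample. The cosets in a flag of $\PS(G)$ have exactly one common chamber, so $\PS(G)$ and $\Delta(G)$ are bi-interpretable.
\end{fact}

In Section \ref{sec-count}, and only there, we also use the known description of types. A \emph{letter} is a non-empty connected subset of $V$. Two letters commute if every vertex of one commutes with every vertex of the other. For a word $u=I_1\cdots I_r$ in letters, let $R_u(x,y)$ be the formula saying that there are $x=x_0,x_1,\ldots,x_r=y$ with $x_{i-1}E_{I_i}x_i$ for all $i$. Write $u'\prec u$ if, up to interchanging adjacent commuting letters, $u'$ is obtained from $u$ by replacing at least one occurrence of a letter by a possibly empty word in its proper subletters. This relation is well-founded.

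\begin{fact}[\cite{BMZ2}; for paths, \cite{BMZ1}]\label{fact-types}
Suppose that every $C_v$ is infinite. Let $M\equiv\Delta(G)$, let $c\in M$, and let $u$ be a word. At most one complete type over $M$ contains
\[\{R_u(c,x)\}\cup\{\neg R_{u'}(d,x): d\in M,\ u'\prec u\}.\]
\end{fact}

In the terminology of these papers, this says that the type of a chamber over a model is determined by a base-point and by the reduced word joining the two. If $u$ is not reduced, the displayed set is inconsistent.

\subsection{Exact classes}

The following notion from \cite{AMSW} is a version without error terms of the asymptotic classes of Macpherson and Steinhorn \cite{MS}.

\begin{defn}
A class $\mathcal{C}$ of finite structures is a \emph{multidimensional exact class} if for every formula $\varphi(\ov{x};\ov{y})$ there are formulas $\theta_1(\ov{y}),\ldots,\theta_s(\ov{y})$ without parameters and functions $h_1,\ldots,h_s:\mathcal{C}\to\mathbb{N}$ with the following property. For every $M\in\mathcal{C}$, the $\theta_j$ partition $M^{|\ov{y}|}$ (some parts may be empty), and $|\varphi(M;\ov{b})|=h_j(M)$ whenever $M\models\theta_j(\ov{b})$.
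\end{defn}

\subsection{A lemma about double cosets}

By a theorem of Hsu and Wise \cite{HW}, a graph product of subgroups of Coxeter groups embeds in a Coxeter group. Cyclic groups embed in dihedral groups and $G$ is finitely generated, so $G$ embeds in $\operatorname{GL}_m(\mathbb{R})$ for some $m$.

\begin{lemma}\label{chain}
Consider the finite intersections of sets $aG_IG_K$, where $a\in G$ and $I,K\subseteq V$. There is a finite bound on the length of a strictly decreasing chain of such intersections.
\end{lemma}

\begin{proof}
For $z\in G$ we have
\begin{equation}\label{eq-double}
z\in G_IG_K\quad\Longleftrightarrow\quad z=\rho_I(z)\,\rho_{I\cap K}(z)^{-1}\rho_K(z).
\end{equation}
The implication from right to left is clear. Conversely, let $z=gh$ with $g\in G_I$ and $h\in G_K$. Then $\rho_I(z)=g\rho_{I\cap K}(h)$ and $\rho_K(z)=\rho_{I\cap K}(g)h$, and the equation follows.

Regard $G$ as a subgroup of $\operatorname{GL}_m(\mathbb{R})$. Let $W$ be the space of real functions on $G$ spanned by the products of at most three matrix entries of the maps $y\mapsto\rho_J(y)^{\pm1}$, for $J\subseteq V$. This space is finite-dimensional. Putting $z=a^{-1}y$ in \eqref{eq-double} shows that $aG_IG_K$ is the common zero set of a subset of $W$. The same then holds for any intersection of such sets, so the intersection is determined by the subspace of $W$ that vanishes on it. Hence a chain has at most $\dim W+1$ members.
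\end{proof}

\section{Free systems of subgroups and normal forms}\label{sec-free}

In this section $(\B,\leq)$ is a well-founded partial order with a greatest element. It may be uncountable.

\begin{defn}
A \emph{system over $\B$} is a group $H$ together with subgroups $H_\beta$, for $\beta\in\B$, such that $H_\gamma\subseteq H_\beta$ when $\gamma\leq\beta$, and $H_\beta=H$ for the greatest $\beta$. We put
\[H_\beta^-=\langle H_\gamma:\gamma<\beta\rangle.\]
A sequence $(\beta_1,g_1),\ldots,(\beta_r,g_r)$ is \emph{reduced} if $g_i\in H_{\beta_i}\setminus H_{\beta_i}^-$ for all $i$, and $\beta_i,\beta_{i+1}$ are incomparable for all $i<r$. The system is \emph{free} if $g_1\cdots g_r\neq1$ for every non-empty reduced sequence.
\end{defn}

Freeness is an analogue of the simple connectedness of \cite{BMZ2}, with no commutation and with arbitrarily many letters.

For each $\beta$, fix a set $T_\beta$ of representatives for the left cosets of $H_\beta^-$ in $H_\beta$ other than $H_\beta^-$ itself.

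\begin{defn}
A \emph{normal word} is a possibly empty sequence $(\beta_1,s_1)\cdots(\beta_r,s_r)$ with $s_i\in T_{\beta_i}$ and $\beta_i\not\leq\beta_{i+1}$. The $\beta_i$ are its \emph{labels}, and $s_1\cdots s_r$ is its \emph{value}. Its \emph{$\beta$-stem} is obtained by deleting the longest final segment whose labels are all $\leq\beta$.
\end{defn}

Note that a $\beta$-stem followed by a normal word with labels $\leq\beta$ is again normal, and has the same $\beta$-stem.

\begin{prop}\label{normal}
In a free system, every element of $H$ is the value of a unique normal word. Moreover, $x^{-1}y\in H_\beta$ if and only if the normal words of $x$ and $y$ have the same $\beta$-stem.
\end{prop}

\begin{proof}
\emph{Claim 1:} Every element of $H_\beta$ is the value of a normal word with labels $\leq\beta$.

\emph{Proof of Claim 1:} We use induction on $\beta$. Let $Y$ be the set of values of normal words with labels $<\beta$. Take such a word $u$, and let $g\in H_\gamma$ with $\gamma<\beta$. Write $u=u'u''$, where $u'$ is the $\gamma$-stem. The value of $u''$, multiplied by $g$, lies in $H_\gamma$. By induction it is the value of a normal word $u'''$ with labels $\leq\gamma$. Since $u'u'''$ is normal, we get $Yg\subseteq Y$. As $1\in Y$, this gives $Y=H_\beta^-$. Every other element of $H_\beta$ has the form $sy$ with $s\in T_\beta$ and $y\in Y$. A normal word with labels $<\beta$ remains normal when $(\beta,s)$ is put in front of it. \checkmark

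\medskip
\emph{Claim 2:} Distinct normal words have distinct values.

\emph{Proof of Claim 2:} We first cut a non-empty normal word into \emph{blocks}. If it starts with $(\beta,s)$, its first block is the longest initial segment with labels $\leq\beta$, and we call $\beta$ the \emph{leader} of this block. The rest of the word is cut in the same way. By normality, all the later labels in the block are $<\beta$. So the value of the block lies in $sH_\beta^-$. If $\beta'$ is the next leader, then $\beta'\not\leq\beta$ by maximality. Also $\beta\not\leq\beta'$, because the last label of the block is $\leq\beta$ and is not $\leq\beta'$. Thus the leaders and values of the blocks form a reduced sequence.

Suppose that two distinct normal words have the same value. After cancelling their longest common initial segment, we obtain reduced sequences $(\beta_i,b_i)_{i\leq r}$ and $(\gamma_j,c_j)_{j\leq q}$, not both empty, with
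\begin{equation}\label{eq-rel}
b_r^{-1}\cdots b_1^{-1}c_1\cdots c_q=1.
\end{equation}
If one sequence is empty, or if $\beta_1$ and $\gamma_1$ are incomparable, this contradicts freeness.

If $\beta_1=\gamma_1$, the two words start with distinct elements of $T_{\beta_1}$. Then $b_1^{-1}c_1\in H_{\beta_1}\setminus H_{\beta_1}^-$, and merging these two factors makes the left side of \eqref{eq-rel} the product of a reduced sequence. This is again a contradiction.

By symmetry, the remaining case is $\gamma_1<\beta_1$. Let $j$ be maximal with $\gamma_1,\ldots,\gamma_j\leq\beta_1$. All these inequalities are strict, because consecutive $\gamma_i$ are incomparable. So $b_1^{-1}c_1\cdots c_j\in H_{\beta_1}\setminus H_{\beta_1}^-$. If $j<q$, then $\gamma_{j+1}\not\leq\beta_1$ by maximality, and $\beta_1\not\leq\gamma_{j+1}$ since $\gamma_j\not\leq\gamma_{j+1}$. Merging $b_1^{-1},c_1,\ldots,c_j$ therefore gives a non-empty reduced sequence with product $1$, which is impossible. \checkmark

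\medskip
The two claims give the first assertion. Elements with the same $\beta$-stem clearly lie in the same left coset of $H_\beta$. Conversely, let $u'$ be the $\beta$-stem of the word of $x$. By Claim 1, every element of $xH_\beta$ is the value of $u'$ followed by a normal word with labels $\leq\beta$. This concatenation is normal and has $\beta$-stem $u'$.
\end{proof}

\begin{cor}\label{transfer}
Let $H$ and $\ov{H}$ be free systems over $\B$, with sets of representatives $T_\beta$ and $\ov{T}_\beta$, and let $\lambda_\beta:T_\beta\to\ov{T}_\beta$ be bijections. Then there is a bijection $\eta:H\to\ov{H}$ with $\eta(1)=1$ such that:
\begin{enumerate}
\item For all $\beta$, we have $x^{-1}y\in H_\beta$ if and only if $\eta(x)^{-1}\eta(y)\in\ov{H}_\beta$.
\item Let $\beta$ be minimal, so that $T_\beta=H_\beta\setminus\{1\}$, and put $\lambda_\beta(1)=1$. Then every left coset of $H_\beta$ contains an element $x_0$ with $\eta(x_0h)=\eta(x_0)\lambda_\beta(h)$ for all $h\in H_\beta$.
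\end{enumerate}
\end{cor}

\begin{proof}
Replace each term $(\beta,s)$ of a normal word by $(\beta,\lambda_\beta(s))$, and apply Proposition \ref{normal}. In (2), take for $x_0$ the value of the common $\beta$-stem of the coset.
\end{proof}

\section{Finite quotients of free products}\label{sec-finite}

Fix a non-trivial cyclic group $C=\langle t\rangle$. For a set $\Omega$, let $F(\Omega)$ be the free product of copies $\langle t_\omega\rangle$ of $C$, indexed by $\omega\in\Omega$. If $P$ is a quotient of $F(\Omega)$ and $\gamma\subseteq\Omega$, we write $P_\gamma$ for the image of $F(\gamma)$. In this section, groups act on sets on the right.

\begin{defn}
A sequence $(\gamma_1,g_1),\ldots,(\gamma_r,g_r)$, with $r\geq1$, $\gamma_i\subseteq\Omega$ and $g_i\in P_{\gamma_i}$, is \emph{separated} if
\[g_i\notin P_{\gamma_{i-1}\cap\gamma_i}P_{\gamma_i\cap\gamma_{i+1}}\qquad(1\leq i\leq r),\]
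where $\gamma_0=\gamma_{r+1}=\emptyset$. For $n\geq1$, the quotient $P$ is \emph{$n$-free} if the following hold.
\begin{enumerate}
\item[(F1)] Every separated sequence of length $r\leq n$ has $g_1\cdots g_r\neq1$.
\item[(F2)] For every finite $S\subseteq\Omega$ with $|S|\geq2$ there is a set $Z\subseteq P_S$ of size $n$ such that, for distinct $x,y\in Z$, the element $x^{-1}y$ is not a product of at most $n$ elements of $\bigcup_{\gamma\not\supseteq S}P_\gamma$.
\item[(F3)] If $|j|\leq n$ and $t^j\neq1$ in $C$, then $t_\omega^j\neq1$ in $P$ for all $\omega$.
\end{enumerate}
\end{defn}

Condition (F1) is a form of Otto's coset acyclicity. The gluing of cosets below, and the induction on the number of generators that goes with it, are adapted from \cite{Ot}. Retractions onto subsets of the generators are used in a similar way in \cite{JS} and \cite{ABO}. We give the whole argument, since we need factors of arbitrary order as well as condition (F2).

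\begin{constr}\label{glue}
Let $(\gamma_i,g_i)_{i\leq r}$ be a separated sequence in a quotient $P$. Take disjoint copies $X_i=\{i\}\times P_{\gamma_i}$, and form a set $X$ by making the identifications
\[(i,g_ih)=(i+1,h)\qquad\text{for }i<r\text{ and }h\in P_{\gamma_i\cap\gamma_{i+1}}.\]
Separation says that the \emph{entrance} $P_{\gamma_{i-1}\cap\gamma_i}$ and the \emph{exit} $g_iP_{\gamma_i\cap\gamma_{i+1}}$ of $X_i$ are disjoint. So each $X_i$ embeds in $X$, and each point of $X$ lies in one copy or in two consecutive copies.

Let $t_\omega$ act by right multiplication on each $X_i$ with $\omega\in\gamma_i$, and trivially outside the union of these copies. If $\omega\in\gamma_i\cap\gamma_{i+1}$, the two definitions agree on $X_i\cap X_{i+1}$. We obtain an action of $F(\Omega)$ on $X$ in which $F(\gamma_i)$ acts on $X_i$ by right multiplication.

Put $x_0=(1,1)$. If $f_i\in F(\gamma_i)$ lifts $g_i$, then
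\begin{equation}\label{eq-move}
x_0f_1\cdots f_r=(r,g_r)\neq x_0.
\end{equation}
For $r=1$ the inequality holds because $g_1\neq1$. For $r>1$ it holds because $x_0$, the entrance of $X_1$, lies in no other copy.
\end{constr}

The following sequence will be used for (F2). Given $S=\{\omega_1,\ldots,\omega_k\}$ with $k\geq2$, the \emph{$(S,n)$-sequence} is
\[(\{\omega_1\},t_{\omega_1}),\ldots,(\{\omega_k\},t_{\omega_k}),\]
repeated $n^2$ times. It is separated as soon as the $t_\omega$ are non-trivial in $P$. In the associated set $X$, consecutive copies share a single point. An orbit of $F(\delta)$ is then a point or a union of consecutive copies. If $S\not\subseteq\delta$, there are at most $|S\cap\delta|\leq k-1$ copies in such a union.

\begin{lemma}\label{criterion}
Suppose that $P$ satisfies \textup{(F3)}. Suppose also that the action of Construction \ref{glue} factors through $P$, for every separated sequence of length at most $n$ and for every $(S,n)$-sequence. Then $P$ is $n$-free.
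\end{lemma}

\begin{proof}
Condition (F1) follows from \eqref{eq-move}. For (F2), let $X$ be associated with the $(S,n)$-sequence, and put $w=t_{\omega_1}\cdots t_{\omega_k}$. Define the \emph{height} of $x\in X$ to be the least $i$ with $x\in X_i$. Then $x_0$ has height $1$, and $x_0w^j$ has height $kj$ for $1\leq j\leq n^2$.

By the description of the orbits, an element of $P_\gamma$ with $\gamma\not\supseteq S$ changes heights by at most $k-1$. A product of at most $n$ such elements therefore sends $x_0$ to a point of height at most $1+n(k-1)\leq kn$. So for $n<j\leq n^2$, neither $w^j$ nor its inverse is such a product. We can take $Z=\{w^{(n+1)i}:0\leq i<n\}$.
\end{proof}

\begin{prop}\label{finitequot}
Let $n\geq1$.
\begin{enumerate}
\item For every set $\Omega$, the group $F(\Omega)$ is $n$-free.
\item If $\Omega$ is finite, then $F(\Omega)$ has a finite $n$-free quotient whose kernel is invariant under all permutations of $\Omega$.
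\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate from Lemma \ref{criterion}.

For (2), let $D=C$ if $C$ is finite, and $D=\Z/(n+1)\Z$ otherwise. We define a finite quotient $P(\beta)$ of $F(\beta)$ for every finite set $\beta$, by recursion on $k=|\beta|$. Put $P(\emptyset)=1$ and $P(\{\omega\})=D$. For $k\geq2$, put
\[e_k=\max\{|P(\gamma)|:|\gamma|<k\},\qquad m_k=kn^2e_k.\]
Call an action of $F(\beta)$ \emph{admissible} if $F(\gamma)$ acts through $P(\gamma)$ for every $\gamma\subsetneq\beta$. Let $P(\beta)$ be the quotient of $F(\beta)$ by the common kernel of the admissible actions on sets of size at most $m_k$. There are finitely many such actions up to isomorphism, so $P(\beta)$ is finite. The definition is compatible with bijections between finite sets. Hence $e_k$ is well defined, and the kernel is invariant under permutations. By admissibility, each inclusion $\gamma\subseteq\beta$ induces a homomorphism $P(\gamma)\to P(\beta)$.

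\medskip
\emph{Claim 1:} For $\gamma\subseteq\beta$, the retraction $F(\beta)\to F(\gamma)$ induces a homomorphism $P(\beta)\to P(\gamma)$.

\emph{Proof of Claim 1:} We use induction on $|\beta|$, and we may assume that $|\beta|\geq2$ and $\gamma\neq\beta$. Let $F(\beta)$ act on the set $P(\gamma)$ by right multiplication, through the retraction. For $\delta\subsetneq\beta$, the group $F(\delta)$ acts through
\[F(\delta)\to F(\delta\cap\gamma)\to P(\delta\cap\gamma)\to P(\gamma),\]
and this map factors through $P(\delta)$ by induction. So the action is admissible. It has size at most $m_{|\beta|}$, so it factors through $P(\beta)$. \checkmark

\medskip
Put $P=P(\Omega)$. By Claim 1, each $P(\gamma)$ is a retract of $P$, and we identify it with $P_\gamma$. This gives (F3). The retraction onto $P_\gamma$ maps $P_\delta$ into $P_{\gamma\cap\delta}$, so
\begin{equation}\label{eq-int}
P_\gamma\cap P_\delta=P_{\gamma\cap\delta}.
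\end{equation}
Now let $X$ be given by Construction \ref{glue}, for one of the sequences in Lemma \ref{criterion}.

\medskip
\emph{Claim 2:} If $|\delta|\geq2$, every $F(\delta)$-orbit in $X$ either lies in a copy $X_i$ with $\delta\subseteq\gamma_i$, or has at most $m_{|\delta|}$ points.

\emph{Proof of Claim 2:} For an $(S,n)$-sequence, an orbit is contained in at most $|\delta|$ copies if $S\not\subseteq\delta$, and in $|S|n^2\leq|\delta|n^2$ copies otherwise. Each copy has size $|D|\leq e_{|\delta|}$, so the bound holds.

Suppose now that the sequence has length at most $n$. Call a left coset of $P_{\gamma_i\cap\delta}$ in $X_i$ a \emph{piece} of $X_i$. Each piece lies in one orbit, and a generator $t_\omega$ with $\omega\in\delta$ either fixes a point or moves it within a piece. So the orbits are the unions of the connected components of the intersection graph of the pieces.

By \eqref{eq-int}, a piece of $X_i$ meets the exit of $X_i$ in the empty set or in a single left coset of $P_{\gamma_i\cap\gamma_{i+1}\cap\delta}$. Such a coset lies in a single piece of $X_{i+1}$. In the same way, a piece of $X_i$ meets at most one piece of $X_{i-1}$. Hence a component contains at most one piece of each copy.

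If the component contains a piece of some $X_i$ with $\delta\subseteq\gamma_i$, then this piece is $F(\delta)$-invariant and is the whole orbit. Otherwise the orbit is a union of at most $n$ pieces, each of size at most $e_{|\delta|}$. \checkmark

\medskip
Finally we show, by induction on $|\delta|$, that $F(\delta)$ acts on $X$ through $P(\delta)$. For $|\delta|\leq1$ this holds by construction. Let $|\delta|\geq2$. On an orbit of the first kind in Claim 2, the action is right multiplication in $P$, so it factors through $P(\delta)$. On an orbit of the second kind, the action is admissible by induction and has size at most $m_{|\delta|}$, so it also factors through $P(\delta)$. We conclude by taking $\delta=\Omega$ and applying Lemma \ref{criterion}.
\end{proof}

\section{Ultraproducts of finite quotients of buildings}\label{sec-ultra}

We first show that ultraproducts of $n$-free groups are free systems with known indices. Ultrafilters are taken on the set of positive integers. A subset of an ultraproduct is \emph{internal} if it is an ultraproduct of subsets of the factors. Recall that a non-principal ultraproduct of countable sets whose sizes tend to infinity has cardinality $2^{\aleph_0}$.

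\begin{lemma}\label{ultra}
For each $n$, let $\Omega_n$ be a non-empty countable set and $P_n$ an $n$-free quotient of $F(\Omega_n)$. Let $\U$ be a non-principal ultrafilter, and put $\Omega=\prod_\U\Omega_n$ and $H=\prod_\U P_n$. For an internal set $\beta=\prod_\U\beta_n$, put $H_\beta=\prod_\U(P_n)_{\beta_n}$.

Let $\B$ be a family of non-empty internal subsets of $\Omega$, ordered by inclusion. Assume that $\B$ contains $\Omega$ and all singletons, is closed under non-empty finite intersections, and has a finite bound on the length of its chains. Then:
\begin{enumerate}
\item $(H_\beta)_{\beta\in\B}$ is a free system.
\item If $\beta\in\B$ is not a singleton, then $[H_\beta:H_\beta^-]=2^{\aleph_0}$.
\item For $\omega\in\Omega$, right multiplication by $t_\omega$ defines a free action of $C$ on $H_{\{\omega\}}$. It has one orbit if $C$ is finite, and $2^{\aleph_0}$ orbits otherwise.
\end{enumerate}
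\end{lemma}

\begin{proof}
(1) Let $(\beta_i,g_i)_{i\leq r}$ be a non-empty reduced sequence. Each set $\beta_{i\pm1}\cap\beta_i$ is empty or is a member of $\B$ properly contained in $\beta_i$. Therefore
\[H_{\beta_{i-1}\cap\beta_i}H_{\beta_i\cap\beta_{i+1}}\subseteq H_{\beta_i}^-,\]
and this product does not contain $g_i$. By \L o\'s's Theorem, the sequence is represented by a separated sequence in $P_n$ for $\U$-almost all $n$. By (F1), its product is not $1$.

(2) By the assumptions on $\B$, every finite $S\subseteq\beta$ with $|S|\geq2$ lies in a least member $[S]$ of $\B$, and we can choose $S$ with $[S]$ maximal. Then $[S]=\beta$, since otherwise we could add to $S$ a point of $\beta\setminus[S]$. So no member of $\B$ properly contained in $\beta$ contains $S$.

Write $S=\prod_\U S_n$ with $|S_n|=|S|$ for almost all $n$, and let $Z_n\subseteq(P_n)_{S_n}$ be given by (F2). The set $Z=\prod_\U Z_n$ is contained in $H_\beta$ and has size $2^{\aleph_0}$. Every element of $H_\beta^-$ is a finite product of elements of groups $H_\gamma$ with $\gamma\not\supseteq S$. By \L o\'s's Theorem, distinct elements of $Z$ therefore lie in distinct left cosets of $H_\beta^-$. The opposite inequality holds because $|H|\leq2^{\aleph_0}$.

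(3) The action is free by (F3). If $C$ is finite, then $H_{\{\omega\}}\cong C$. Otherwise $H_{\{\omega\}}$ has size $2^{\aleph_0}$, again by (F3), and the orbits are countable.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a graph product of finitely many non-trivial cyclic groups. There are finite quotients $\pi_n:G\to Q_n$ such that, for every $\Lang^+$-formula $\varphi(\ov{x})$ and every tuple $\ov{g}$ from $G$,
\[\Delta^+(G)\models\varphi(\ov{g})\quad\Longleftrightarrow\quad\Delta^+(Q_n)\models\varphi(\pi_n(\ov{g}))\ \text{ for all sufficiently large }n.\]
\end{theorem}

\begin{proof}
We construct finite quotients $Q_n$ with the following property.
\begin{itemize}
\item[$(*)$] For every non-principal ultrafilter $\U$, there is an isomorphism from the ultrapower $\Delta^+(G)^\U$ onto $\prod_\U\Delta^+(Q_n)$ that sends $1$ to $1$.
\end{itemize}
Such an isomorphism commutes with right multiplication by the generators, so it sends $g\in G$ to the class of $(\pi_n(g))_n$. As $\U$ is arbitrary, the theorem then follows from \L o\'s's Theorem.

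We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $v\in V$. Put $V'=V\setminus\{v\}$, $G'=G_{V'}$ and $C=C_v$, and let $K\subseteq V'$ be the set of vertices that commute with $v$.

\medskip
\emph{Step 1: Semidirect products.} Let $A$ be a quotient of $G'$, and let $\Omega(A)=A/A_K$ be the set of $E_K$-classes in $\Delta(A)$. The group $A$ acts on $F(\Omega(A))$ by permuting the factors. Let $P$ be a quotient of $F(\Omega(A))$ with $A$-invariant kernel, and put $Q=P\rtimes A$.

Write $o$ for the point $A_K$ of $\Omega(A)$. Since $A_K$ fixes $o$, the map $G'\to A$ extends to a homomorphism $G\to Q$ with $t_v\mapsto t_o$. It is onto, because $A$ is transitive on $\Omega(A)$. When $A=G'$ and $P=F(\Omega(G'))$, it is an isomorphism, whose inverse sends $t_{ao}$ to $at_va^{-1}$.

For $I\subseteq V'$ and $a\in A$, put $\alpha_I(a)=aA_Io$. This is the set of $E_K$-classes that meet the $E_I$-class of $a$. We have $Q_I=A_I$ and $Q_{I\cup\{v\}}=P_{\alpha_I(1)}\rtimes A_I$. Consequently, for $p,p'\in P$, $a,a'\in A$ and $w\in V'$,
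\begin{equation}\label{eq-semi}
\begin{aligned}
pa\;E_I\;p'a'&\iff p=p'\ \text{ and }\ aE_Ia',\\
pa\;E_{I\cup\{v\}}\;p'a'&\iff p^{-1}p'\in P_{\alpha_I(a)}\ \text{ and }\ aE_Ia',\\
(pa)t_w&=p(at_w),\\
(pa)t_v&=(pt_{ao})a.
\end{aligned}
\end{equation}

\medskip
\emph{Step 2: The quotients.} By induction, $G'$ has finite quotients $A_n$ satisfying $(*)$. Let $P_n$ be the finite $n$-free quotient of $F(\Omega(A_n))$ given by Proposition \ref{finitequot}(2), and put
\[Q_n=P_n\rtimes A_n.\]

Fix a non-principal ultrafilter $\U$, and write
\begin{align*}
A&=(G')^\U,&\Omega&=\Omega(G')^\U,&H&=F(\Omega(G'))^\U,\\
\ov{A}&=\textstyle\prod_\U A_n,&\ov{\Omega}&=\textstyle\prod_\U\Omega(A_n),&\ov{H}&=\textstyle\prod_\U P_n.
\end{align*}
The two structures in $(*)$ have universes $H\rtimes A$ and $\ov{H}\rtimes\ov{A}$. By \L o\'s's Theorem, both are described by \eqref{eq-semi}.

\medskip
\emph{Step 3: Two free systems over the same order.} Let $\sigma:A\to\ov{A}$ be the isomorphism of chamber structures given by the induction hypothesis. It preserves all the $E_I$ with $I\subseteq V'$. So it induces a bijection $\omega\mapsto\ov{\omega}$ from $\Omega$ onto $\ov{\Omega}$, which carries $\alpha_I(a)$ onto $\alpha_I(\sigma(a))$.

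Let $\B$ consist of $\Omega$ and the non-empty finite intersections of sets $\alpha_I(a)$, with $a\in A$ and $I\subseteq V'$. Define $\ov{\B}$ in the same way from $\ov{A}$. Both families consist of internal sets. Both contain all singletons, as we see by taking $I=\emptyset$. Our bijection induces an order isomorphism $\beta\mapsto\ov{\beta}$ from $\B$ onto $\ov{\B}$.

For $a\in G'$, the preimage of $\alpha_I(a)$ in $G'$ is $aG_IG_K$. By Lemma \ref{chain} for $G'$ and \L o\'s's Theorem, the chains in $\B$ have bounded length. The same then holds for $\ov{\B}$. Thus Lemma \ref{ultra} applies to $\ov{H}$ and, by Proposition \ref{finitequot}(1), to $H$. In particular, $(H_\beta)_{\beta\in\B}$ and $(\ov{H}_{\ov{\beta}})_{\beta\in\B}$ are free systems over $\B$.

\medskip
\emph{Step 4: The isomorphism.} If $\beta$ is not a singleton, Lemma \ref{ultra}(2) lets us choose a bijection $\lambda_\beta$ between the two sets of coset representatives. If $\beta=\{\omega\}$, Lemma \ref{ultra}(3) gives a bijection $\lambda_\beta:H_\beta\to\ov{H}_{\ov{\beta}}$ with
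\[\lambda_\beta(1)=1\qquad\text{and}\qquad\lambda_\beta(ht_\omega)=\lambda_\beta(h)t_{\ov{\omega}}.\]
Let $\eta:H\to\ov{H}$ be the resulting bijection from Corollary \ref{transfer}. For all $p,p'\in H$, $a\in A$, $I\subseteq V'$ and $\omega\in\Omega$, the two parts of that corollary give
\begin{gather*}
p^{-1}p'\in H_{\alpha_I(a)}\iff\eta(p)^{-1}\eta(p')\in\ov{H}_{\alpha_I(\sigma(a))},\\
\eta(pt_\omega)=\eta(p)t_{\ov{\omega}}.
\end{gather*}
By \eqref{eq-semi}, the bijection $pa\mapsto\eta(p)\sigma(a)$ is an $\Lang^+$-isomorphism. It sends $1$ to $1$, and this proves $(*)$.
\end{proof}

\begin{cor}\label{cor-ps}
For every $N\geq1$, the free $N$-dimensional pseudospace is pseudofinite, and each sentence of its theory has a finite flag-transitive model. In particular, there is an $\omega$-stable pseudofinite theory that is $N$-ample and not $(N+1)$-ample.
\end{cor}

\begin{proof}
Take $\Gamma$ to be the path on $0,\ldots,N$, and let every $C_v$ be infinite. The structure $\PS(Q)$ is interpreted in $\Delta(Q)$ by formulas that do not depend on $Q$. By Theorem \ref{main}, each sentence true in $\PS(G)$ holds in $\PS(Q_n)$ for all large $n$.

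The statement that the cosets in every flag have a common chamber is first-order, and it holds in $\Delta(G)$. So it holds in $\Delta(Q_n)$ for large $n$, and then $Q_n$ is transitive on flags. The remaining assertions follow from Fact \ref{fact-ps}.
\end{proof}

\begin{remark}
Applied to the formula $\neg R_u(1,g)$, Theorem \ref{main} says that the products $G_{I_1}\cdots G_{I_r}$ are closed in the profinite topology. For free groups this is a case of the theorem of Ribes and Zalesskii \cite{RZ}. Such separability statements concern one element $g$ at a time. Pseudofiniteness requires control of all the elements of the finite quotient at once.
\end{remark}

\section{Counting definable sets in the finite quotients}\label{sec-count}

In this section every $C_v$ is infinite, the language is $\Lang$, and $(Q_n)$ is the sequence of Theorem \ref{main}. In an $\Lang$-structure $M$, we call the sets $R_u(c,M)$ \emph{basic}. In $\Delta(Q_n)$, the basic set given by $c$ and $u=I_1\cdots I_r$ is $c(Q_n)_{I_1}\cdots(Q_n)_{I_r}$. Its size does not depend on $c$, and we denote it by $\nu_u(n)$.

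\begin{lemma}\label{span}
Let $M\equiv\Delta(G)$. The indicator function of every subset of $M$ that is definable with parameters is an integer linear combination of indicator functions of basic sets.
\end{lemma}

\begin{proof}
We prove this for the definable subsets $Y$ of $R_u(c,M)$, by induction on $u$ along $\prec$. This suffices, since $R_u(c,M)=M$ when $u$ lists the connected components of $\Gamma$.

By Fact \ref{fact-types}, one of the sets $Y$ and $R_u(c,M)\setminus Y$ is inconsistent with the formulas $\neg R_{u'}(d,x)$, for $d\in M$ and $u'\prec u$. Call this set $Y'$. By compactness, $Y'$ is a finite disjoint union of definable sets, each contained in some $R_{u'}(d,M)$ with $u'\prec u$. By induction, the conclusion holds for $Y'$. It then also holds for the complement of $Y'$ in $R_u(c,M)$.
\end{proof}

\begin{theorem}\label{exact}
The structures $\Delta(Q_n)$ form a multidimensional exact class, and all their infinite ultraproducts are elementarily equivalent to $\Delta(G)$.
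\end{theorem}

\begin{proof}
The second assertion follows from Theorem \ref{main}.

For the first, we start with a formula $\varphi(x;\ov{y})$ in a single variable $x$. For a finite list $\tau=((k_1,u_1),\ldots,(k_m,u_m))$ of integers and words, there is a formula $\theta_\tau(\ov{y})$ expressing
\[\exists c_1\ldots\exists c_m\,\forall x\ \Big(\mathbf{1}_{\varphi(x;\ov{y})}=\sum_{i=1}^mk_i\mathbf{1}_{R_{u_i}(c_i,x)}\Big).\]
Indeed, the equation is a Boolean condition on $m+1$ truth values. By Lemma \ref{span}, every tuple in every model of $\Th(\Delta(G))$ satisfies some $\theta_\tau$. By compactness, finitely many lists $\tau$ suffice. By Theorem \ref{main}, the same lists suffice in $\Delta(Q_n)$ for all large $n$. Whenever $\Delta(Q_n)\models\theta_\tau(\ov{b})$, summing over $x$ gives
\[|\varphi(\Delta(Q_n);\ov{b})|=\sum_{i=1}^mk_i\nu_{u_i}(n),\]
and this number does not depend on $\ov{b}$.

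Make these finitely many formulas pairwise disjoint. The finitely many exceptional structures have size at most some $B$. We use our formulas in the structures of size greater than $B$. In the others, we partition the tuples by the exact number of solutions of $\varphi$, which is at most $B$. All these conditions are first-order, so this gives the required partition.

The passage to several variables is the usual fibre count (see \cite{MS,AMSW}). Given $\varphi(x,\ov{z};\ov{y})$, apply the one-variable case with parameters $\ov{z},\ov{y}$ to obtain formulas $\theta_j(\ov{z},\ov{y})$ and functions $h_j$. For each $M$ in the class,
\[|\varphi(M;\ov{b})|=\sum_jh_j(M)\,|\theta_j(M,\ov{b})|.\]
By induction on the number of variables, each $\theta_j(\ov{z};\ov{y})$ has a suitable partition. A common refinement of these partitions works for $\varphi$.
\end{proof}

\begin{cor}
For every $N\geq1$ there is a multidimensional exact class, in a finite language of equivalence relations, that has arbitrarily large members and whose infinite ultraproducts are $\omega$-stable, $N$-ample and not $(N+1)$-ample.
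\end{cor}

\begin{proof}
Apply Theorem \ref{exact} to the path on $0,\ldots,N$, and use Fact \ref{fact-ps}.
\end{proof}

\section{A non-example}\label{sec-non}

We close by showing that Theorem \ref{main} does not hold for every sequence of finite quotients that separates the elements of $G$, even in dimension $1$.

\begin{example}
Let $\Gamma$ be a single edge, and realize the free group $G=\langle t_0,t_1\rangle$ by Sanov's matrices
\[t_0=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad t_1=\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
For $n\geq2$, let $Q_n$ be the image of $G$ modulo $2^n$. Every finite subset of $G$ maps injectively to $Q_n$ for large $n$. However, $x=t_0^{2^{n-2}}$ and $y=t_1^{2^{n-2}}$ are non-trivial in $Q_n$, and they commute there. So the four distinct chambers $1,x,xy,y$ satisfy
\[1\;E_{\{0\}}\;x\;E_{\{1\}}\;xy\;E_{\{0\}}\;y\;E_{\{1\}}\;1.\]
There is no such configuration in $\Delta(G)$. Hence no ultraproduct of these structures $\Delta(Q_n)$ is elementarily equivalent to $\Delta(G)$.
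\end{example}

\end{document}
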